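\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\PS}[1]{$(\mathrm{PS})_{#1}$}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Critical growth double phase problems:\\ a short proof of existence\thanks{{\em MSC2020:} Primary 35J92, Secondary 35B33.
\newline\indent\; {\em Key Words and Phrases:} Double phase operator; Brezis-Nirenberg problem; Minty's lemma; mountain pass theorem.}}
\author{Claude}
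\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Brezis-Nirenberg type existence theorem of Colasuonno and Perera for the double phase operator with the two critical terms $\mu\,|u|^{p^\ast-2}u$ and $b(x)\,|u|^{q^\ast-2}u$. Its tools are the mountain pass theorem and the classical Sobolev inequality with its extremals. It needs no pointwise convergence of gradients, no Musielak-Orlicz embedding theory, and no quoted expansions of test functions. The smallness condition on $b$ becomes explicit. The same argument proves the companion theorem, in which $\mu$ is small.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the Dirichlet problem
\begin{equation}\label{P}
\left\{\begin{aligned}
-\divg\left(|\nabla u|^{p-2}\,\nabla u+a(x)\,|\nabla u|^{q-2}\,\nabla u\right)&=f(x,u)&&\text{in }\Omega\\[5pt]
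u&=0&&\text{on }\partial\Omega
\end{aligned}\right.
\end{equation}
in a bounded domain $\Omega\subset\R^N$, where $1<p<q<N$ and
\[
f(x,t)=c(x)\,|t|^{r-2}\,t+\mu\,|t|^{p^\ast-2}\,t+b(x)\,|t|^{q^\ast-2}\,t.
\]
Here $m^\ast=Nm/(N-m)$, and the first term of $f$ is a subcritical perturbation. Solutions are sought in the space $W^{1,\A}_0(\Omega)$ associated with $\A(x,t)=t^p+a(x)\,t^q$.

The operator goes back to Zhikov \cite{Z}. For $a=b=0$ we have the problem of Brezis and Nirenberg \cite{BN} and its $p$-Laplacian version \cite{GP,AG}. The role of the two critical terms is explained by the embeddings of Ho and Winkert \cite{HW} and of Cianchi and Diening \cite{CD}. Problems containing both terms are treated by concentration-compactness in \cite{HH,FFHW}.

The main existence theorem of Colasuonno and Perera \cite[Theorem 2.1]{CP} gives a nontrivial solution of \eqref{P} when $a$ vanishes on a ball and $b$ is small. Its companion \cite[Theorem 2.6]{CP} does so when $a$ and $b$ are positive constants on a suitable ball and $\mu$ is small. Dixit and Mukherjee \cite{DM} recently carried the same scheme over to higher order operators. Our aim is a simpler proof of these two theorems. The Kirchhoff problems and the nonexistence results of \cite{CP} are not discussed.

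Like \cite{CP}, we follow the outline of \cite{BN}: a mountain pass sequence at a low enough level converges weakly to a nonzero solution. The four laborious parts of \cite{CP} are replaced as follows.

\begin{enumerate}
\item {\em Passing to the limit.} In \cite[Lemmas 5.1 and 5.2]{CP}, the gradients are first shown to converge almost everywhere. We skip this step and apply Minty's monotonicity argument \cite{M} with bounded test functions. The device comes from the theory of equations with $L^1$ data; see Boccardo and Orsina \cite{BO} and Boccardo \cite{B}.

\item {\em The threshold.} In \cite[Propositions 2.8 and 2.9]{CP}, it is defined by a constrained minimization in four variables and then estimated asymptotically. A few lines show that one can take the smaller of the two one-phase thresholds. Perera and Winkert \cite[Theorem 1.6]{PW} established this principle for radial solutions of a double phase equation in $\R^N$.

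\item {\em The level estimate.} In \cite[Section 6]{CP}, it rests on quoted expansions of cut-off extremals and on tracking the maximum point of the energy along a ray. We lower the extremal by a constant instead, as Aubin \cite{A2} did for the Yamabe problem. The gradient can then only decrease, one convexity inequality bounds the loss in the critical term, and the maximum point need not be located.

\item {\em The embedding.} The compactness proof in \cite{CP} invokes the general theory of \cite{CD}. We need no such result for the main theorem. For the companion theorem, we derive the required case directly from the classical Sobolev inequality.
\end{enumerate}

Section \ref{sec:statements} contains the statements and Section \ref{sec:prelim} the functional setting. Compactness is proved in Section \ref{sec:compact} and existence in Section \ref{sec:exist}.

\smallskip
Our {\em standing assumptions} are that $1<p<q<\min\{N,p^\ast\}$, $\mu\ge0$, the functions $a\in C(\bar\Omega)$ and $b,c\in L^\infty(\Omega)$ are nonnegative, and there is a number $a_0>0$ such that
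\begin{equation}\label{a0}
b=0\quad\text{a.e.\ on }\{a<a_0\}.
\end{equation}
They follow from those of \cite{CP}, where $q/p\le N/(N-1)$, $a$ is H\"older continuous of order $N(q-p)/p$, $b$ is continuous, and $a_0=\inf_{\supp b}a>0$. If $b\equiv0$, any $a_0$ will do.

We denote the $L^m$ norm by $|\cdot|_m$, and set $|u|_{m,\omega}=|\omega^{1/m}u|_m$ for a weight $\omega\ge 0$, $b_\infty=|b|_\infty$, and $t_+=\max\{t,0\}$. The letter $C$ stands for positive constants that may change from line to line.

\section{Statements of the results}\label{sec:statements}

\subsection{Existence results}

Let $\lambda_1(p)$ be the infimum of $|\nabla u|_p^p/|u|_p^p$ over $W^{1,p}_0(\Omega)\setminus\{0\}$. Let $S_m$ be the best constant in the Sobolev inequality $S_m\,|u|_{m^\ast}^m\le|\nabla u|_m^m$ on $\R^N$, and put
\[
\Lambda_p=\frac{S_p^{N/p}}{\mu^{(N-p)/p}},\qquad
\Lambda_q=\frac{(a_0\,S_q)^{N/q}}{b_\infty^{(N-q)/q}},
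\]
with the value $+\infty$ when the denominator is zero. The main theorem is the following.

\begin{theorem}\label{thm1}
Let $c\equiv\lambda$ be constant, let $\mu>0$, and suppose that $a=0$ on some ball $B_\rho(x_0)\subset\Omega$. Suppose also that one of the following holds:
\begin{enumerate}
\item[$(i)$] $N\ge p^2$, $r=p$, $0<\lambda<\lambda_1(p)$;
\item[$(ii)$] $N\ge p^2$, $p<r<p^\ast$, $\lambda>0$;
\item[$(iii)$] $N<p^2$, $\dfrac{(Np-2N+p)\,p}{(N-p)(p-1)}<r<p^\ast$, $\lambda>0$.
\end{enumerate}
Then \eqref{P} has a nontrivial weak solution in $W^{1,\A}_0(\Omega)$ provided that
\[
b_\infty\le b^\ast:=(a_0\,S_q)^{N/(N-q)}\,\Lambda_p^{-q/(N-q)}.
\]
\end{theorem}

The companion theorem involves the H\"older condition
\begin{equation}\label{holder}
|a(x)-a(y)|\le L\,|x-y|^\alpha\quad\text{for all }x,y\in\Omega,\qquad\alpha=\frac{N(q-p)}{p},
\end{equation}
and the exponent $\bar p=N(q-1)/(N-1)<q$.

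\begin{theorem}\label{thm2}
Assume \eqref{holder} and $c\le C\,a^{r/q}$ a.e. Suppose that $a=a_0$, $b=b_\infty>0$ and $c\ge c_0>0$ a.e.\ on some ball $B_\rho(x_0)\subset\Omega$, and that
\begin{equation}\label{range}
\frac{N\max\{p,\bar p\}}{N-q}<r<q^\ast.
\end{equation}
Then \eqref{P} has a nontrivial weak solution in $W^{1,\A}_0(\Omega)$ provided that
\[
0\le\mu\le\mu^\ast:=S_p^{N/(N-p)}\,\Lambda_q^{-p/(N-p)}.
\]
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 2.1 and 2.6]{CP}. The two cases of the latter are \eqref{range} with $p<\bar p$ and with $p\ge\bar p$. As in \cite{CP} (see Proposition 2.9 there), $b^\ast$ depends on $\mu$ and $a_0$, and $\mu^\ast$ depends on $b_\infty$ and $a_0$. Here they are explicit and independent of $c$, $r$ and $\Omega$. The condition $b_\infty\le b^\ast$ says that $\Lambda_p\le\Lambda_q$, and $\mu\le\mu^\ast$ says that $\Lambda_q\le\Lambda_p$.
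\end{remark}

\subsection{A compactness result}

Theorems \ref{thm1} and \ref{thm2} fall, respectively, under the hypotheses
\begin{enumerate}
\item[$(H_1)$] $c\equiv\lambda>0$, $\mu>0$, $p\le r<p^\ast$, and $\lambda<\lambda_1(p)$ if $r=p$;
\item[$(H_2)$] $p^\ast\le r<q^\ast$, $c\le C\,a^{r/q}$ a.e., and \eqref{holder} holds.
\end{enumerate}
Weak solutions of \eqref{P} are the critical points of
\[
E(u)=\E(u)-\frac1r\,|u|_{r,c}^r-\frac{\mu}{p^\ast}\,|u|_{p^\ast}^{p^\ast}-\frac1{q^\ast}\,|u|_{q^\ast,b}^{q^\ast},
\qquad
\E(u)=\frac1p\,|\nabla u|_p^p+\frac1q\,|\nabla u|_{q,a}^q.
\]
A \PS{\beta} sequence is a sequence $(u_j)$ with $E(u_j)\to\beta$ and $E'(u_j)\to0$.

\begin{proposition}\label{prop}
Assume $(H_1)$ or $(H_2)$, and let
\[
0<\beta<\beta^\ast:=\frac1N\min\{\Lambda_p,\Lambda_q\}.
\]
Then any \PS{\beta} sequence has a nonzero critical point of $E$ as a weak subsequential limit.
\end{proposition}

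\section{Preliminaries}\label{sec:prelim}

\subsection{Classical tools}

Besides the Sobolev and Rellich theorems, we use three standard facts.

\smallskip\noindent
{\em Extremals} (Aubin \cite{A1}, Talenti \cite{T}). For $1<m<N$, the constant $S_m$ is attained by the function $(1+|x|^{m/(m-1)})^{-(N-m)/m}$.

\smallskip\noindent
{\em Mountain pass theorem} (\cite[Theorem 2.2]{BN}). Let $E$ be a $C^1$ functional on a Banach space with $E(0)=0$ and $E\ge\delta>0$ on a sphere $\|u\|=\varrho$. If $\|e\|>\varrho$ and $E(e)<0$, then $E$ has a \PS{\beta} sequence with $\delta\le\beta\le\max_{0\le t\le1}E(te)$.

\smallskip\noindent
{\em Vitali's theorem.} A sequence that is bounded in $L^m(\Omega)$ and converges a.e.\ converges in $L^l(\Omega)$ for $1\le l<m$.

\subsection{Functional setting and embeddings}

The Luxemburg norm of a function $v$ with respect to $\A$ lies between $\max\{|v|_p,|v|_{q,a}\}$ and $|v|_p+|v|_{q,a}$. Since $q<p^\ast$, it is at most $C\,|\nabla v|_p$ for $v\in C_0^\infty(\Omega)$. Hence $V:=W^{1,\A}_0(\Omega)$ is the completion of $C_0^\infty(\Omega)$ under
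\[
\|u\|=|\nabla u|_p+|\nabla u|_{q,a}.
\]
The map $u\mapsto(\nabla u,a^{1/q}\,\nabla u)$ identifies $V$ with a closed subspace of $L^p\times L^q$, so $V$ is reflexive. Being contained in $W^{1,p}_0(\Omega)$, it embeds in $L^{p^\ast}(\Omega)$, and compactly in $L^l(\Omega)$ for $l<p^\ast$, in particular for $l=q$. By mollification, $V$ contains the Lipschitz functions with compact support in $\Omega$.

The first lemma is a variant of the cut-off estimate in \cite[Section 4.2]{CP}.

\begin{lemma}\label{lem:b}
For each $a_1\in(0,a_0)$ there is a constant $C$ such that
\[
|u|_{q^\ast,b}\le b_\infty^{1/q^\ast}\,(a_1\,S_q)^{-1/q}\,\big(|\nabla u|_{q,a}+C\,|u|_q\big)\quad\text{for all }u\in V.
\]
\end{lemma}

\begin{proof}
We may assume that $K=\{x\in\bar\Omega:a(x)\ge a_0\}$ is nonempty, since otherwise $b=0$ a.e. Let $\zeta=(1-\dist(\cdot,K)/\delta)_+$. If $\delta>0$ is small, then $a_1\,\zeta^q\le a$ by uniform continuity, while $b\le b_\infty\,\zeta^{q^\ast}$ a.e.\ by \eqref{a0}. For $u\in C_0^\infty(\Omega)$, the Sobolev inequality applied to $\zeta u$ gives
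\[
|u|_{q^\ast,b}\le b_\infty^{1/q^\ast}\,|\zeta u|_{q^\ast}\le b_\infty^{1/q^\ast}\,S_q^{-1/q}\,\big(a_1^{-1/q}\,|\nabla u|_{q,a}+\delta^{-1}\,|u|_q\big).
\]
The general case follows by density.
\end{proof}

The second lemma is needed only for Theorem \ref{thm2}. The inequality is known from \cite{CD} (see also \cite{HW}), and we give a direct proof.

\begin{lemma}\label{lem:a}
If \eqref{holder} holds, then $|a^{1/q}u|_{q^\ast}\le C\,\|u\|$ for all $u\in V$.
\end{lemma}

\begin{proof}
The function $d(x)=\inf_{y\in\Omega}\big(a(y)^{1/\alpha}+|x-y|\big)$ is $1$-Lipschitz, and \eqref{holder} gives $d^\alpha\le a\le(1+L)\,d^\alpha$ in $\Omega$. With $\theta=N/p^\ast$, we have
\begin{equation}\label{exponents}
1-\frac\alpha q=\theta\left(\frac{p^\ast}{q}-1\right)>0,\qquad\frac\alpha q=\theta\left(1-\frac{p^\ast}{q^\ast}\right).
\end{equation}
It suffices to bound $|d^{\alpha/q}u|_{q^\ast}$ for $u\in C_0^\infty(\Omega)$ with $\|u\|=1$. For such $u$ we have $|u|_{p^\ast}\le C$. Let
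\[
w=d^{\alpha/q}\,\big(|u|-d^{-\theta}\big)_+,\qquad w=0\text{ where }d=0.
\]
This function vanishes where $d$ is small, so it is Lipschitz with compact support in $\Omega$. On $\{w>0\}$ we have $d^{-\theta}<|u|$, and the first identity in \eqref{exponents} gives
\[
|\nabla w|\le d^{\alpha/q}\,|\nabla u|+C\,d^{\alpha/q-1}\,|u|\le a^{1/q}\,|\nabla u|+C\,|u|^{p^\ast/q}.
\]
Thus $|\nabla w|_q\le C$, and so $|w|_{q^\ast}\le C$. By the second identity in \eqref{exponents},
\[
0\le d^{\alpha/q}\,|u|-w=d^{\alpha/q}\min\{|u|,d^{-\theta}\}\le d^{\alpha/q}\,|u|^{p^\ast/q^\ast}\,d^{-\theta(1-p^\ast/q^\ast)}=|u|^{p^\ast/q^\ast}
\]
where $d>0$. The right-hand side is also bounded in $L^{q^\ast}(\Omega)$.
\end{proof}

From now on we assume $(H_1)$ or $(H_2)$. The linear maps sending $u\in V$ to
\begin{equation}\label{maps}
u\in L^{p^\ast}(\Omega),\qquad b^{1/q^\ast}u\in L^{q^\ast}(\Omega),\qquad c^{1/r}u\in L^r(\Omega)
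\end{equation}
are then bounded, and {\em the third is compact}. For the second map, this is Lemma \ref{lem:b}. For the third, use Rellich's theorem under $(H_1)$, and Lemma \ref{lem:a} with Vitali's theorem under $(H_2)$. It follows that $E\in C^1(V)$ and
\[
E'(u)\,v=\E'(u)\,v-\int_\Omega f(x,u)\,v\,dx.
\]

\section{Proof of the compactness result}\label{sec:compact}

\subsection{A preliminary lemma}

\begin{lemma}\label{lem:minty}
If $u_j\wto u$ in $V$ and $E'(u_j)\to0$, then $E'(u)=0$.
\end{lemma}

\begin{proof}
We may assume that $u_j\to u$ a.e. The function $T_k(t)=k\tanh(t/k)$ is smooth and bounded, with $T_k(0)=0$, $0<T_k'\le1$, and $T_k'\to1$ pointwise as $k\to\infty$. By density and dominated convergence, every $w\in V$ satisfies $T_k(w)\in V$, $\nabla T_k(w)=T_k'(w)\,\nabla w$, and $T_k(w)\to w$ in $V$.

Fix $v\in V$ and $k>0$, and put $w_j=T_k(u_j-v)$. This sequence is bounded in $V$ and converges a.e.\ to $T_k(u-v)$, so it also converges weakly to that function. At almost every point, $\nabla w_j$ is a positive multiple of $\nabla u_j-\nabla v$. Since the integrand of $\E$ is convex in the gradient,
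\[
\E'(v)\,w_j\le\E'(u_j)\,w_j=\int_\Omega f(x,u_j)\,w_j\,dx+o(1).
\]
By \eqref{maps} and $|w_j|\le k$, the functions $f(x,u_j)\,w_j$ are bounded in $L^{q^\ast/(q^\ast-1)}(\Omega)$, so Vitali's theorem applies to them. Letting $j\to\infty$ and then $k\to\infty$, we get
\[
\E'(v)\,(u-v)\le\int_\Omega f(x,u)\,(u-v)\,dx.
\]
Take $v=u-t\varphi$ with $\varphi\in V$, divide by $t>0$, and let $t\to0$. This gives $E'(u)\,\varphi\le0$ for every $\varphi\in V$, hence $E'(u)=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

Let $(u_j)$ be a \PS{\beta} sequence and fix $\sigma\in(q,p^\ast)$. The expression
\[
\left(\frac1r-\frac1\sigma\right)c(x)\,|t|^r-\left(\frac1\sigma-\frac1{p^\ast}\right)\mu\,|t|^{p^\ast}-\left(\frac1\sigma-\frac1{q^\ast}\right)b(x)\,|t|^{q^\ast}
\]
is bounded above, because either $\mu>0$ and $r<p^\ast$, or $r>\sigma$. Therefore
\[
\left(\frac1q-\frac1\sigma\right)\big(|\nabla u_j|_p^p+|\nabla u_j|_{q,a}^q\big)\le E(u_j)-\frac1\sigma\,E'(u_j)\,u_j+C\le C\,(1+\|u_j\|).
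\]
So $(u_j)$ is bounded, and along a subsequence $u_j\wto u$. By Lemma \ref{lem:minty}, $E'(u)=0$.

Suppose that $u=0$. Then $|u_j|_{r,c}\to0$ and $|u_j|_q\to0$. Along a further subsequence,
\[
|\nabla u_j|_p^p\to X,\qquad|\nabla u_j|_{q,a}^q\to Y,\qquad\mu\,|u_j|_{p^\ast}^{p^\ast}\to Z,\qquad|u_j|_{q^\ast,b}^{q^\ast}\to W.
\]
From $E(u_j)\to\beta>0$ and $E'(u_j)\,u_j\to0$ we obtain
\begin{equation}\label{balance}
\beta=\frac Xp+\frac Yq-\frac Z{p^\ast}-\frac W{q^\ast},\qquad X+Y=Z+W>0.
\end{equation}
The Sobolev inequality and Lemma \ref{lem:b}, with $a_1\uparrow a_0$ after $j\to\infty$, give
\begin{equation}\label{ZW}
Z\le X\,(X/\Lambda_p)^{p/(N-p)},\qquad W\le Y\,(Y/\Lambda_q)^{q/(N-q)}.
\end{equation}
Recall that $1/m-1/m^\ast=1/N$. Since $q<p^\ast<q^\ast$, \eqref{balance} yields
\[
\beta\ge\frac Xp+\frac Yq-\frac{X+Y}{p^\ast}\ge\frac XN.
\]
So $X<\Lambda_p$, and \eqref{ZW} gives $Z\le X$, strictly if $X>0$. Using \eqref{balance} again,
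\[
\beta=\frac{X+Y}N+\left(\frac1{p^\ast}-\frac1{q^\ast}\right)(X-Z)\ge\frac YN.
\]
So $Y<\Lambda_q$, and \eqref{ZW} gives $W\le Y$, strictly if $Y>0$. As $X+Y>0$, it follows that $Z+W<X+Y$, contradicting \eqref{balance}.\qed

\section{Proofs of the existence results}\label{sec:exist}

\subsection{An existence criterion and a test function}

\begin{lemma}\label{lem:mp}
If some $e\in V$ satisfies $E(e)<0$ and $E(te)<\beta^\ast$ for all $t\in[0,1]$, then $E$ has a nonzero critical point.
\end{lemma}

\begin{proof}
Let $\|u\|\le1$ be small. By \eqref{maps}, the terms of $E(u)$ with exponent at least $p^\ast$ are $O(\|u\|^{p^\ast})$. Under $(H_1)$, the term $\frac\lambda r\,|u|_r^r$ is at most a fixed fraction, less than one, of $\frac1p\,|\nabla u|_p^p$. This follows from $\lambda<\lambda_1(p)$ if $r=p$, and from the Sobolev inequality if $r>p$. Since $|\nabla u|_p^p\ge|\nabla u|_p^q$, we get
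\[
E(u)\ge\delta\,\|u\|^q-C\,\|u\|^{p^\ast}
\]
for some $\delta>0$. As $q<p^\ast$, $E$ has a positive infimum on every small sphere about the origin. The mountain pass theorem gives a \PS{\beta} sequence with $0<\beta<\beta^\ast$, and Proposition \ref{prop} applies.
\end{proof}

Let $(m,\kappa_1,\kappa_2)$ be $(p,1,\mu)$ for Theorem \ref{thm1} and $(q,a_0,b_\infty)$ for Theorem \ref{thm2}. In both cases $\beta^\ast=\Lambda_m/N$. Let $U$ be the positive multiple of $(1+|x|^{m/(m-1)})^{-(N-m)/m}$ for which
\[
\kappa_1\int_{\R^N}|\nabla U|^m\,dx=\kappa_2\int_{\R^N}U^{m^\ast}dx.
\]
Since $U$ attains $S_m$, the common value is $\Lambda_m$. Write $U(R)$ for the value of $U$ on $|x|=R$, and for $\eps,R>0$ with $\eps R<\rho$ set
\[
U_R=\big(U-U(R)\big)_+,\qquad v(x)=\eps^{-N/m^\ast}\,U_R\!\left(\frac{x-x_0}\eps\right).
\]
Then $v\in V$, and $v$ vanishes outside $B_{\eps R}(x_0)$. We have $|\nabla U_R|\le|\nabla U|$ and, by convexity of $t\mapsto t_+^{m^\ast}$,
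\[
U_R^{m^\ast}\ge U^{m^\ast}-m^\ast\,U(R)\,U^{m^\ast-1}\quad\text{in }\R^N.
\]
Here $U(R)\le C\,R^{-(N-m)/(m-1)}$, and $U^{m^\ast-1}$ is integrable because it decays like $|x|^{-N-m/(m-1)}$. The scaling preserves the $L^m$ norm of the gradient and the $L^{m^\ast}$ norm. So for $t\ge0$,
\begin{equation}\label{loss}
\frac{\kappa_1\,t^m}m\,|\nabla v|_m^m-\frac{\kappa_2\,t^{m^\ast}}{m^\ast}\,|v|_{m^\ast}^{m^\ast}\le\Lambda_m\,\phi(t)+C\,R^{-(N-m)/(m-1)}\,t^{m^\ast},
\end{equation}
where $\phi(t)=t^m/m-t^{m^\ast}/m^\ast$ and $C$ is independent of $\eps$, $R$ and $t$. Moreover,
\begin{equation}\label{gain}
|v|_r^r=\eps^{N(1-r/m^\ast)}\int_{\R^N}U_R^r\,dx,
\end{equation}
and the last integral is positive and increasing in $R$.

The function $\phi$ is strictly increasing on $[0,1]$ and has maximum $\phi(1)=1/N$. Fix $t_1>1$ with $\phi(t_1)<0$. We will apply Lemma \ref{lem:mp} to $e=t_1v$.

\subsection{Proof of Theorem \ref{thm1}}

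Take $R=\rho/(2\eps)$ and put $\eta=\eps^{(N-p)/(p-1)}$. Since $a=0$ on the support of $v$ and $b\ge0$, \eqref{loss} gives
\begin{equation}\label{ray1}
E(tv)\le\Lambda_p\,\phi(t)+\left(C\,\eta\,t_1^{p^\ast-r}-\frac\lambda r\,|v|_r^r\right)t^r\quad\text{for }0\le t\le t_1.
\end{equation}
By \eqref{gain},
\[
\frac{|v|_r^r}\eta=\eps^{-N(r-r_0)/p^\ast}\int_{\R^N}U_R^r\,dx,\qquad r_0:=p^\ast-\frac p{p-1}=\frac{(Np-2N+p)\,p}{(N-p)(p-1)}.
\]
We claim that this ratio tends to infinity as $\eps\to0$. That is clear if $r>r_0$. Since $r_0-p$ has the sign of $p^2-N$, the only other possibility in $(i)$--$(iii)$ is $N=p^2$ and $r=p=r_0$. In that case $U^p$ decays like $|x|^{-N}$ and is not integrable, so the claim follows by monotone convergence.

For small $\eps$, the bracket in \eqref{ray1} is therefore negative, and
\[
E(tv)<\Lambda_p\,\phi(t)\le\beta^\ast\quad\text{for }0<t\le t_1.
\]
In particular $E(t_1v)<0$, and Lemma \ref{lem:mp} gives the solution.\qed

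\subsection{Proof of Theorem \ref{thm2}}

By \eqref{range}, we can fix $\tau$ with $\max\{p,\bar p\}<\tau<qr/q^\ast<q$. Take $R=\eps^{-\bar p/q}$ and put $\eta=\eps^{N(1-\tau/q)}$. As $\eps\to0$, we have $R\to\infty$, $\eps R\to0$, $\eta\to0$, and
\[
R^{-(N-q)/(q-1)}=(\eps R)^N=\eps^{N(1-\bar p/q)}\le\eta.
\]
Differentiation gives $|\nabla U|\le C\,(1+|x|)^{-N/\bar p}$, so $|\nabla U|\in L^\tau(\R^N)$. Since $|\nabla v|^p\le1+|\nabla v|^\tau$ on $B_{\eps R}(x_0)$,
\[
|\nabla v|_p^p\le C\,(\eps R)^N+\eps^{N(1-\tau/q)}\int_{\R^N}|\nabla U|^\tau\,dx\le C\,\eta.
\]
Combining these bounds with \eqref{loss}, the hypotheses on $B_\rho(x_0)$, and $\mu\ge0$, we obtain
\[
E(tv)\le\Lambda_q\,\phi(t)+C\,\eta-\frac{c_0}r\,|v|_r^r\,t^r\quad\text{for }0\le t\le t_1.
\]
Since $r/q^\ast>\tau/q$, \eqref{gain} shows that $|v|_r^r/\eta\to\infty$. So for small $\eps$,
\[
\begin{aligned}
E(tv)&\le\Lambda_q\,\phi(1/2)+C\,\eta<\beta^\ast&&\text{for }0\le t\le1/2,\\
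E(tv)&<\Lambda_q\,\phi(t)\le\beta^\ast&&\text{for }1/2\le t\le t_1.
\end{aligned}
\]
Again $E(t_1v)<0$, and Lemma \ref{lem:mp} completes the proof.\qed

\end{document}
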